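\documentclass[envcountsame]{llncs}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand\U{\mathcal{U}}
\newcommand\C{\mathcal{C}}
\newcommand\Ch{\widehat{\mathcal{C}}}
\newcommand\N{\mathcal{N}}
\newcommand\G{\mathcal{G}}
\newcommand\dir{\mathrm{dir}}
\newcommand\push{\mathrm{push}}
\newcommand\pop{\mathrm{pop}}
\newcommand\rank{\mathrm{rank}}
\newcommand\chains{\mathrm{Ch}}
\newcommand\down{{\downarrow}}
\newcommand\eps{\varepsilon}
\newcommand\ok{\mathit{ok}}
\newcommand\sideheading[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Parameterised Pushdown Systems with an Unbounded Shared Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study parameterised reachability for a leader and arbitrarily many identical
recursive threads that communicate by non-atomic reads and writes, when the
shared memory is infinite. Besides finitely many global variables, the threads
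share an infinite tree of cells. Each stack frame points to a cell, and a call
hands on that cell or one of its children. A single such thread can simulate a
Turing machine. We prove that the parameterised problem is nevertheless
decidable, by computing a bound on the depth of memory that a witnessing run
needs. The problem is not multiply recursive. If the stack of a thread records
only its position in the tree, and the number of global variables is fixed, it
is NEXPTIME-complete. It becomes undecidable if we fix the number of threads,
allow an atomic update, let the leader use the tree, or put a second pointer in
each frame.
\end{abstract}

\section{Introduction}

A concurrent algorithm is usually meant to work for any number of threads. The
parameterised reachability problem asks whether some number of threads can drive
it into a given state. The problem is undecidable in general~\cite{AK86}, but
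becomes decidable for natural classes of identical, anonymous, finite-state
threads~\cite{GS92}.

Recursive threads are modelled by pushdown systems (PDSs), and two communicating
PDSs already have an undecidable reachability problem~\cite{R00}. Here,
parameterisation can help. Kahlon showed this for threads that communicate by
rendezvous~\cite{K08}. Hague showed it for a \emph{leader} and any number of
identical \emph{contributors} (master and slaves in his terminology) that share
a store~\cite{H11}. His condition is that accesses are \emph{non-atomic}: no
process can read and write in a single step.

Hague's theorem needs the store to be finite. Many algorithms for anonymous
threads do not fit this assumption. Aspnes' consensus algorithm~\cite{A02} and
the timestamps of Guerraoui and Ruppert~\cite{GR07} use unbounded arrays of
bits, and the max register of Aspnes, Attiya and Censor-Hillel~\cite{AAC12} is a
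recursive procedure over a tree of bits. Bertrand, Markey, Sankur and Waldburger
obtained decidability for one kind of infinite memory~\cite{BMSW22}. In their
round-based protocols there is no leader and no recursion. A process moves
forwards along an array, writes only at its current position, and reads within a
fixed window behind it.

In this paper the number of threads, the depth of recursion and the size of the
shared memory are all unbounded. We add to Hague's model an infinite tree of
cells, shared by the contributors. Every stack frame points to a cell, which the
contributor may read and overwrite freely. A call passes on the same cell or one
of its children, and frames may hold private data as usual. One contributor
running alone is Turing powerful. Our main result is that \emph{parameterised
reachability is decidable}. For example, one can decide whether a given Turing
machine can halt when some number of copies of it run asynchronously on one
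tape, with reading and writing as separate steps.

Because contributors can be copied, a value that has been written to a cell can
be written there again at any later time. What cannot be undone is the first
write, after which the cell is no longer blank. With a finite store one can
enumerate the orders in which first writes occur. We have unboundedly many first
writes, and a thread may enter the same subtree many times with different
stacks, using up blank cells on each visit. We therefore describe what the rest
of the system asks of a subtree by a \emph{request}: a finite set of calls, each
with a time interval in which it must run. The intervals may overlap, and such
calls cannot in general be put in sequence. We show that, apart from a bounded
amount of information, only the chains of non-overlapping calls matter. This
gives a well-quasi-order on requests, and from it a computable bound on the
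depth of memory needed to reach a state.

We also show that the problem is not multiply recursive. This cost comes from
the private data in the frames. When the stack records only the position in the
tree, and the number of global variables is fixed, the problem is
NEXPTIME-complete, and EXPTIME-complete for a finite-state leader. This class
already contains the round-based protocols.

Section~\ref{sec:prelim} gives the preliminaries and Section~\ref{sec:model} the
model. The main theorem and the complexity results are in
Section~\ref{sec:result}, and four undecidable variants are in
Section~\ref{sec:undec}. Section~\ref{sec:rank} proves the bound on requests
that the main theorem uses, and Section~\ref{sec:conc} concludes. The remaining
proofs are in the appendices.

\sideheading{Related Work}
For one finite shared variable, Esparza, Ganty and Majumdar proved Hague's
problem PSPACE-complete~\cite{EGM16}, and liveness is treated
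in~\cite{DEGM17,FMW17}. La Torre, Muscholl and Walukiewicz extended decidability
to many other classes of leaders and contributors, again over a finite
store~\cite{LMW15}. Our treatment of the leader and the global variables in
Section~\ref{sec:timetables} follows theirs: contributors announce their writes,
the leader performs them, and the leader is replaced by a downward closure. The
copying of contributors goes back to~\cite{H11,EGM16}.

The closest work with infinitely many cells is~\cite{BMSW22}, where safety of
round-based protocols is shown PSPACE-complete by tracking the order of first
writes through a sliding window. Our schedules record the same kind of
information. Our new ingredients are the requests, their ordering, and the
resulting depth bound.

Muscholl, Seidl and Walukiewicz use well-quasi-orders for hierarchies of
dynamically created processes, each of which can access finitely many
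variables~\cite{MSW17}. Delzanno, Esparza and Srba study an unbounded pool of
words that can only grow~\cite{DES06}; there is no test for absence, which is
what reading a blank cell provides. Parameterised systems with data values are
studied in~\cite{AANKS26}. Bouajjani, Fratani and Qadeer analyse recursive
threads with a heap by bounding both the number of context switches and the
visible part of the heap~\cite{BFQ07}. We know of no earlier decision procedure
that leaves threads, recursion, context switches and a mutable shared tree all
unbounded.

\section{Preliminaries} \label{sec:prelim}

A \emph{subword} of a word is obtained by deleting letters, and $\down L$ is the
set of subwords of words in $L$. In a quasi-order, a sequence $x_0, x_1, \ldots$
is \emph{bad} if there are no $i < j$ with $x_i \leq x_j$. A
\emph{well-quasi-order} has no infinite bad sequence. Higman's lemma~\cite{H52}
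states that the finite sequences over a well-quasi-order are again
well-quasi-ordered, where $v$ is below $w$ if $v$ is letterwise below a subword
of $w$.

\begin{definition}[Pushdown Systems]
A \emph{PDS} over a finite set $A$ of actions is a tuple $(Q, \Sigma, \Delta,
q_0)$. Here $Q$ is a finite set of states, $q_0 \in Q$, and $\Sigma$ is a finite
stack alphabet containing a bottom symbol $\bot$. The set $\Delta$ contains
rules $(q, a, \alpha, q')$, where $q, q' \in Q$, $a \in \Sigma$, and $\alpha$ is
an action, $\eps$, $\pop$, or $\push(b)$ for some $b \in \Sigma$. The symbol
$\bot$ is never pushed or popped.
\end{definition}

A configuration is a pair $(q, w)$ with $w \in \Sigma^+$, the top of the stack
being on the right. The rule $(q, a, \alpha, q')$ applies when the state is $q$
and the top symbol is $a$. It performs $\alpha$ and moves to $q'$; only $\push$
and $\pop$ change the stack. A \emph{run from $(q, a)$} is a finite sequence of
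steps that starts with the one-symbol stack $a$ and never pops this occurrence
of $a$. The initial configuration is $(q_0, \bot)$.

\begin{lemma} \label{lem:short}
From a PDS one can compute a number $c_0$ with the following property. For every
run from $(q, a)$, some subsequence of at most $c_0$ of its rules forms a run
from $(q, a)$ with the same final state and top symbol. If the given run ends
with a stack of height one, so does the new one.
\end{lemma}
\begin{proof}
Fix $q$, $a$, the final state, the final top symbol, and whether the final
height is one. The rule sequences of the corresponding runs form a context-free
language. By repeated use of the pumping lemma, each of its words has a subword
in the language that is no longer than the pumping constant. Take the largest
constant over the finitely many choices.
\qed\end{proof}

\begin{theorem}[\cite{C91,BLS15}] \label{thm:down}
From a context-free grammar of size $n$ for a language $L$, one can construct in
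time $2^{O(n)}$ a non-deterministic finite automaton (NFA) for $\down L$.
\end{theorem}

\section{Pushdown Systems over a Shared Tree} \label{sec:model}

Fix a finite set $\G$ of values, a \emph{blank} $\Box \notin \G$, a finite set
$X$ of \emph{global variables}, and a finite non-empty set $D$ of
\emph{directions}. There is one \emph{cell} for each address $u \in D^*$. The
\emph{global actions} are the reads $r(x, g)$ with $g \in \G \cup \{\Box\}$ and
the writes $w(x, g)$ with $g \in \G$, where $x \in X$. The \emph{cell actions}
are $r(g)$ with $g \in \G \cup \{\Box\}$ and $w(g)$ with $g \in \G$.

\begin{definition}[Leaders and Contributors]
A \emph{leader} is a PDS over the global actions. A \emph{contributor} is a PDS
over the global actions and the cell actions, together with a map $\dir : \Sigma
\to D \cup \{\eps\}$ such that $\dir(\bot) = \eps$. We extend $\dir$ to a
morphism, and call $\dir(w)$ the \emph{address} of the stack $w$. A contributor
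is \emph{walking} if $\Sigma = D \cup \{\bot\}$ and $\dir(d) = d$ for all $d \in
D$.
\end{definition}

\begin{definition}[Networks]
The network $\N_n$ consists of a leader $\U$, $n$ copies of a contributor $\C$,
and a store that maps $X$ and $D^*$ to $\G \cup \{\Box\}$. Initially every
process is in its initial configuration and the store is blank everywhere. In
each step one process applies one rule. A global action refers to the variable
it names. A cell action refers to the cell at the address of the acting
contributor's stack. A read of $g$ is possible only if the location holds $g$,
and a write of $g$ sets it to $g$.
\end{definition}

Pushing $b$ models a call. The callee works on the caller's cell if $\dir(b) =
\eps$, and on its $d$-child if $\dir(b) = d$. Many symbols may have the same
direction, so frames can hold return addresses and local variables, and many
stacks can have the same address. An array is the case $|D| = 1$. Without cell
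actions we have the model of~\cite{H11}: a read of that model's initial value
$g_0$ becomes a read of either $g_0$ or $\Box$.

Nodes with several fields are obtained by adding a direction $e$ for each field,
so that field $e$ of node $u$ is the cell $ue$. It is accessed by a push, a cell
action and a pop. In this way a round-based protocol~\cite{BMSW22} is a walking
contributor, with one direction leading to the next round. We call a field a
\emph{flag} if only one value is ever written to it. A flag is either blank or
\emph{set}.

\section{The Parameterised Reachability Problem} \label{sec:result}

\begin{definition}[Parameterised Reachability]
Given $\U$, $\C$ and a state $f$ of $\U$, we say that $f$ is \emph{reachable} if
some $\N_n$ has a run in which the leader enters $f$. It is \emph{reachable
within depth $h$} if there is such a run in which all contributor stacks have
addresses of length less than $h$. The parameterised reachability problem asks
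whether $f$ is reachable.
\end{definition}

Reachability of a contributor state reduces to this problem, since the
contributor can write a fresh value for the leader to read.

\begin{theorem} \label{thm:main}
From $\U$, $\C$ and $f$ one can compute a number $H$ such that, if $f$ is
reachable, then it is reachable within depth $H$. The parameterised reachability
problem is decidable.
\end{theorem}

We first replace the leader and the global variables by one of finitely many
timetables. We then restate reachability in a form that makes sense for every
subtree of the memory.

\subsection{Timetables} \label{sec:timetables}

Once a contributor is able to perform $w(x, g)$, copies of it can do so whenever
this is useful. We may therefore let the leader perform the write on their
behalf. A contributor that wants to get past the write then waits until $x$
holds $g$, when writing $g$ has no effect.

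Formally, let $\Ch$ be obtained from $\C$ by replacing every rule $(q, a, o,
q')$, where $o = w(x, g)$ is a global write, with the two rules
\[
    (q, a, r(x, g), q') \qquad\text{and}\qquad (q, a, o, f_o) .
\]
The state $f_o$ is new, and its only rules are $(f_o, a, \pop, f_o)$ for $a \neq
\bot$. In $\Ch$ we call the action $o$ an \emph{announcement}.

Let $O = o_1 \ldots o_m$ be a sequence of distinct global writes. The PDS $\U_O$
has the stack of $\U$. Its state holds a state of $\U$, a valuation $\gamma$ of
$X$, initially blank, and a number $i \leq m$, initially $0$. At any time it may
\begin{itemize}
    \item silently simulate a step of $\U$, using $\gamma$ as the store;
    \item silently perform on $\gamma$ one of the writes $o_1, \ldots, o_i$;
    \item output $r(x, \gamma(x))$ for some $x \in X$; or
    \item if $i < m$, output $o_{i+1}$ and increment $i$.
\end{itemize}
Let $L_O$ be the context-free language of outputs of the runs that end with the
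leader in $f$ and $i = m$.

Fix an NFA for $\down L_O$ without $\eps$-transitions. An accepting path passes
through a sequence of strongly connected components. Write down, alternately,
the set of all letters on transitions inside the current component, and the
singleton containing the letter on which the path moves to the next component.
We call the resulting sequence $B_1, \ldots, B_T$ a \emph{timetable for $O$}.
There are finitely many timetables, they are computable, and $T$ is less than
twice the number of states of the NFA. They have two properties.
\begin{description}
    \item[(T1)] Every word of $L_O$ lies in $B_1^* \cdots B_T^*$ for some
    timetable for $O$.
    \item[(T2)] For every timetable for $O$, each word of $B_1^* \cdots B_T^*$
    that repeats no announcement lies in $\down L_O$.
\end{description}
The first is immediate. For the second, shorten the factor taken from each
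$B_{2i}^*$ to at most one letter. The result is a subword of a word accepted
along the same components, so it is in $\down L_O$. Only repetitions of reads
were removed. These can be restored, because $L_O$, and hence $\down L_O$, is
closed under doubling a read.

\subsection{Schedules and Requests}

Fix a timetable $B_1, \ldots, B_T$, and write $\Ch = (Q, \Sigma, \Delta, q_0)$.
A \emph{timed run} is a run of $\Ch$ from some $(q, a)$ whose steps carry
strictly increasing real times in $(0, T)$, such that a global action performed
at time $t$ belongs to $B_{\lceil t \rceil}$. In such a run, the address of the
stack $aw$ is taken to be $\dir(w)$. Thus addresses are relative to the cell of
the first frame.

A schedule says when each value is first written to each cell.

\begin{definition}[Schedules]
A \emph{schedule of height $h \geq 0$} is a map $\sigma : D^{<h} \times \G \to
(0, T) \cup \{\infty\}$. A timed run \emph{obeys} $\sigma$ if all its stacks
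have addresses in $D^{<h}$, and every cell action, performed at address $u$ and
time $t$, satisfies the following.
\begin{itemize}
    \item If it is $w(g)$, then $t \geq \sigma(u, g)$.
    \item If it is $r(g)$ with $g \in \G$, then $t > \sigma(u, g)$.
    \item If it is $r(\Box)$, then $t < \sigma(u, g)$ for all $g \in \G$.
\end{itemize}
\end{definition}

A request says from what time threads are available at the root of a tree, and
which calls must be completed there.

\begin{definition}[Requests]
A \emph{job} is a tuple $(q, a, q', s, t)$ with $q, q' \in Q$, $a \in \Sigma$
and $0 \leq s < t \leq T$. A \emph{request} is a pair $R = (E, J)$, where $E : Q
\times \Sigma \to [0, T) \cup \{\infty\}$ gives the \emph{entry times} and $J$
is a finite set of jobs. We put $|R| = |J|$. A schedule $\sigma$ \emph{serves}
$R$ if the following hold.
\begin{description}
    \item[(S1)] For every job $(q, a, q', s, t) \in J$ there is a timed run from
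    $(q, a)$ to the configuration $(q', a)$ that obeys $\sigma$ and has all its
    times in $(s, t)$.
    \item[(S2)] Every finite $\sigma(u, g)$ has a \emph{witness}. This is a
    timed run from some $(q, a)$ that obeys $\sigma$, has all its times greater
    than $E(q, a)$, and ends by writing $g$ to $u$ at time $\sigma(u, g)$.
\end{description}
The \emph{rank} of $R$ is the least height of a schedule that serves it, or
$\infty$ if there is none.
\end{definition}

A schedule serving $R$ can be padded with $\infty$ to any larger height. The
\emph{initial request} $R_O$ has $E(q_0, \bot) = 0$, no other finite entry time,
and one job $(q_0, \bot, f_o, 0, T)$ for each $o$ in $O$.

\begin{lemma} \label{lem:correct}
Let $h \geq 1$. Then $f$ is reachable within depth $h$ iff, for some $O$ and
some timetable for $O$, the request $R_O$ has rank at most $h$.
\end{lemma}

The proof is in Appendix~\ref{app:correct}. A run of the network yields a
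schedule by recording the first writes. Conversely, we sort the steps of the
runs in (S1) and (S2) by time, and use copies of the witnesses to restore a
value to a cell whenever it is to be read.

The next theorem is the core of the paper. It is proved in
Section~\ref{sec:rank}.

\begin{theorem} \label{thm:rank}
From $\Ch$, a timetable and a number $n_0$, one can compute $H$ such that every
request of finite rank with at most $n_0$ jobs has rank less than $H$.
\end{theorem}

\begin{proof}[of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:rank} to every $O$ and every timetable for $O$, with $n_0
= |O|$, and let $H \geq 1$ be at least as large as all the bounds obtained. If
$f$ is reachable, then by Lemma~\ref{lem:correct} some $R_O$ has finite rank.
This rank is less than $H$, so $f$ is reachable within depth $H$.

Reachability within depth $H$ is a finite-store problem. Let the contributor
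keep its address in its state, forbid addresses of length $H$, treat the cells
in $D^{<H}$ as further global variables, and give every stack symbol the
direction $\eps$. Decidability now follows from~\cite{H11}. It also follows from
Lemma~\ref{lem:correct}, applied to the new instance with $h = 1$. As there are
no cell actions, $R_O$ can be served iff each of its jobs has a timed run. For
each job, this asks whether a context-free language meets $B_1^* \cdots B_T^*$.
\qed\end{proof}

The proof uses the leader only through the automata for $\down L_O$, and $L_O$
is the image of the leader's language under a finite transducer. Hence
Theorem~\ref{thm:main} holds for leaders from any class of languages that is
effectively closed under such transductions and has computable downward
closures. Examples are Petri nets~\cite{HMW10} and higher-order pushdown
automata~\cite{HKO16}.

\sideheading{Example}
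Let $D = \{0, 1\}$, and consider two procedures, where a subscript names the
child on which an action is performed:
\[
    P = r(\Box)_0 \; w(1)_1
    \qquad\qquad
    P' = r(\Box)_1 \; w(1)_0 .
\]
Take a request with one job for each procedure, and entry time $0$ for both. If
the two intervals overlap, the request has rank $2$: inside the overlap, perform
both reads and then both writes. If one interval ends before the other begins,
the rank is $\infty$, because the earlier call fills the cell that the later one
must find blank. So a request cannot be replaced by a sequence of calls.

\subsection{Complexity}

Let $\mathbf{F}_{\omega^\omega}$ be the hyper-Ackermannian complexity
class~\cite{S16}. A problem that is hard for this class is not multiply
recursive, and in particular not primitive recursive.

\begin{theorem} \label{thm:hard}
The parameterised reachability problem is $\mathbf{F}_{\omega^\omega}$-hard,
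even with one global variable and a leader that performs a single read.
\end{theorem}

The stack of a walking contributor is determined by its address. Only the first
use of each rule at each address then matters, and the complexity drops.

\begin{theorem} \label{thm:walking}
Fix the number $|X| \geq 1$ of global variables. For walking contributors the
parameterised reachability problem is NEXPTIME-complete. It is EXPTIME-complete
if, in addition, the leader is finite-state.
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:upper} and the lower bounds in
Appendix~\ref{app:lower}.

\section{Non-parameterised Reachability and Other Variants} \label{sec:undec}

We show that four restrictions of the model are needed for
Theorem~\ref{thm:main}. Here and in Appendix~\ref{app:lower} we use a standard
conflict detector (see~\cite{AE14}). Give each node one flag for every element
of a finite set of labels. To \emph{claim} a label at a node, a contributor sets
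the flag of that label and then reads $\Box$ from the flags of all other labels.
Any two completed claims at a node are for the same label: otherwise, the one
that set its flag later would have found the other flag set. A contributor
running alone can complete any sequence of claims that gives each node at most
one label.

\begin{theorem}
Reachability is undecidable after any one of the following changes.
\begin{enumerate}
    \item The number $n \geq 1$ of contributors is fixed.
    \item Contributors may read and write a global variable in one step.
    \item The leader has a map $\dir$ and may perform cell actions.
    \item Contributors have two maps $\dir_1$ and $\dir_2$, and each cell action
    says which of the two addresses it uses.
\end{enumerate}
\end{theorem}
\begin{proof}
A walking contributor with $D = \{d\}$ that runs alone is a Turing machine on a
one-way infinite tape. Let $M$ be such a contributor that simulates a given
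machine and writes $\ok$ to a global variable $x$ if it halts. Except in case 3,
the leader just reads $\ok$ and enters $f$.

In case 1 with $n = 1$, take $\C = M$. For $n > 1$ we use the assignment of
roles from~\cite{H11}. Each contributor chooses a role $i \in \{1, \ldots, n\}$.
If $i > 1$, it first reads $i - 1$ from $x$. If $i < n$, it then writes $i$ to
$x$ and stops; if $i = n$, it runs $M$. Before $M$ can start, the roles $1,
\ldots, n - 1$ must all have been taken. So at most one contributor runs $M$,
and one can.

In case 2, a contributor runs $M$ only after changing $x$ from $\Box$ to $1$ in
one step. At most one contributor can do so. In case 3, the leader simulates the
machine and the contributors do nothing.

In case 4 we reduce from Post's correspondence problem for morphisms $\mu_1$ and
$\mu_2$. The contributor guesses a non-empty word $v$ letter by letter. With its
$i$th pointer it claims the letters of $\mu_i(v)$, followed by an end marker, at
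the nodes $\eps, d, d^2, \ldots$ in turn. It then writes $\ok$. If any
contributor gets this far, its two sequences of claims agree on their common
nodes, so $\mu_1(v) = \mu_2(v)$. Conversely, a single contributor can follow any
solution.
\qed\end{proof}

\section{Bounding the Rank of a Request} \label{sec:rank}

We prove Theorem~\ref{thm:rank}. Throughout, $\Ch$ and the timetable are fixed.
We first show that a request of finite positive rank gives rise to a request of
the next lower rank that is not much larger. We then define a well-quasi-order
on requests for which the rank is monotone.

\subsection{Passing to a Subtree}

\begin{lemma} \label{lem:split}
One can compute a number $c$ such that, for every request $R$ of finite rank $h
+ 1$, there is a request $R'$ of rank $h$ with $|R'| \leq c\,(|R| + 1)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a schedule of height $h + 1$ that serves $R = (E, J)$. Fix a run
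for every job and a witness for every finite $\sigma(u, g)$. For $d \in D$,
define a schedule of height $h$ by $\sigma_d(u, g) = \sigma(du, g)$. We
construct requests $R_d = (E_d, J_d)$, each with at most $c\,(|R| + 1)$ jobs,
such that
\begin{enumerate}
    \item[(a)] $\sigma_d$ serves $R_d$; and
    \item[(b)] if schedules $\sigma'_d$ of a common height $h'$ serve the
    requests $R_d$, then $R$ is served by the schedule $\sigma'$ of height $h' +
    1$ given by $\sigma'(\eps, g) = \sigma(\eps, g)$ and $\sigma'(du, g) =
    \sigma'_d(u, g)$.
\end{enumerate}
By (a), every $R_d$ has rank at most $h$. By (b), they cannot all have rank less
than $h$. So one of them can be taken as $R'$.

\emph{Entry times.} The witness for $\sigma(du, g)$ leaves address $\eps$ for
the last time by pushing a symbol $b$ with $\dir(b) = d$ and moving to a state
$p$. We say that it \emph{enters at $(p, b)$} at the time of this push. The rest
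of the witness is a timed run from $(p, b)$ that obeys $\sigma_d$. For $\dir(b)
= d$, let $E_d(p, b)$ be the earliest time at which one of the fixed witnesses
enters at $(p, b)$, if there is one. All other values of $E_d$ are $\infty$.
This gives (S2) for $\sigma_d$ and $R_d$.

\emph{Jobs.} We keep the following runs, of which there are at most $|R| + |\G|
+ |Q||\Sigma|$:
\begin{enumerate}
    \item[(i)] the run of each job in $J$;
    \item[(ii)] the witness for each finite $\sigma(\eps, g)$;
    \item[(iii)] for each finite $E_d(p, b)$, a witness that enters at $(p, b)$
    at time $E_d(p, b)$, cut off just after that push.
\end{enumerate}
Set aside the last step of each run of kinds (ii) and (iii). Every kept run now
ends at address $\eps$, so it splits into \emph{moves} of two sorts. A
\emph{local move} is a single step that begins and ends at address $\eps$. A
\emph{call} begins at address $\eps$ by pushing some $b$ with $\dir(b) \neq
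\eps$, and ends with the pop of that symbol.

Consider the PDS that has the rules of $\Ch$, except those pushing a symbol with
a non-empty direction. For each such rule $(q, a, \push(b), p)$ and each rule
$(p', b, \pop, q')$, give it instead the rule $(q, a, \eps, q')$. The moves of a
kept run form a run of this PDS. By Lemma~\ref{lem:short}, we can delete moves
until at most $c_0$ remain, preserving the final state and top symbol, and for
kind (i) the final stack. The remaining moves keep their steps, times and
addresses. The conditions imposed by the timetable and by $\sigma$ concern
single steps, so we still have a timed run that obeys $\sigma$. The step that
was set aside is still enabled, and we put it back.

Now take a remaining call. Suppose it pushes $b$ at time $s$ and moves to $p$,
and that it pops $b$ from state $p'$ at time $t$. We put the job $(p, b, p', s,
t)$ into $J_{\dir(b)}$. The inside of the call satisfies (S1) for this job,
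which completes (a). Also, $|J_d| \leq c_0 (|R| + |\G| + |Q||\Sigma|)$, so we
can take $c = c_0 (|\G| + |Q||\Sigma|)$.

\emph{Proof of (b).} In the shortened runs, replace the inside of every call by
a run that obeys the appropriate $\sigma'_d$ and satisfies (S1) for the job of
that call. The replacement starts and ends in the right states, never inspects
the stack below $b$, and takes place strictly between the push and the pop. We
obtain timed runs that obey $\sigma'$. Those of kind (i) give (S1) for $R$.
Those of kind (ii) are witnesses for the finite values $\sigma'(\eps, g)$.

Finally, let $\sigma'(du, g)$ be finite. Then $\sigma'_d(u, g)$ has a witness
from some $(p, b)$, all of whose times exceed $E_d(p, b)$. In particular $E_d(p,
b)$ is finite. So we have a run of kind (iii) that ends at this time, in state
$p$, with top symbol $b$ and address $d$. Appending the witness to this run
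gives a witness for $\sigma'(du, g)$.
\qed\end{proof}

\subsection{Comparing Requests}

The \emph{cuts} of a request $R = (E, J)$ are the integers $0, \ldots, T$ and
the finite entry times. List them as $0 = e_0 < \cdots < e_k = T$, so that $k
\leq T + |Q||\Sigma|$. The \emph{shape} of $R$ records $k$, the index of each
integer in this list, and for each $(q, a)$ the index of $E(q, a)$ or the fact
that it is infinite.

For a job $j = (q, a, q', s, t)$ we write $s(j) = s$ for its \emph{start} and
$t(j) = t$ for its \emph{end}. Its \emph{label} is $(q, a, q', i, i')$, where
\[
    e_{i-1} \leq s < e_i
    \qquad\text{and}\qquad
    e_{i'-1} < t \leq e_{i'} .
\]
Over all requests there are finitely many shapes, and the labels come from a
finite set $\Lambda$.

A job $j$ \emph{precedes} $j'$ if $t(j) \leq s(j')$. This is a strict partial
order. A \emph{chain} is a sequence of jobs, possibly empty, each of which
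precedes the next. Let $\chains(R) \subseteq \Lambda^*$ be the set of label
sequences of chains of $R$. It is closed under subwords, and its words have
length at most $|R|$.

\begin{definition}[Order on Requests]
We write $R \preceq R'$ if $R$ and $R'$ have the same shape and $\chains(R)
\subseteq \chains(R')$.
\end{definition}

The inclusion lets us match each chain of $R$ separately. We first show that the
matches can be made consistent, by the usual rule of finishing as early as
possible.

\begin{lemma} \label{lem:hom}
If $R \preceq R'$, there is a label-preserving map $\theta$ from the jobs of $R$
to the jobs of $R'$ such that $\theta(j_1)$ precedes $\theta(j_2)$ whenever
$j_1$ precedes $j_2$.
\end{lemma}
\begin{proof}
We define $\theta$ by induction along the precedence order. A job of $R'$ is a
\emph{candidate} for $j$ if it has the label of $j$ and is preceded by
$\theta(j_0)$ for every $j_0$ that precedes $j$. We let $\theta(j)$ be a
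candidate with the earliest end. We prove at the same time that a candidate
exists, and that there is a chain of $R$ ending in $j$ whose label sequence
$z_j$ satisfies
\begin{equation} \label{eq:greedy}
    \text{every chain of $R'$ labelled $z_j$ ends at time $t(\theta(j))$ or
    later.}
\end{equation}

Let $\lambda$ be the label of $j$. If nothing precedes $j$, put $z_j = \lambda$.
Every job of $R'$ labelled $\lambda$ is then a candidate. Otherwise, among the
jobs preceding $j$ choose $j_0$ with $t(\theta(j_0))$ largest, and put $z_j =
z_{j_0} \lambda$. In a chain of $R'$ labelled $z_j$, the last job starts at time
$t(\theta(j_0))$ or later, by (\ref{eq:greedy}) for $j_0$. By the choice of
$j_0$, it is a candidate.

In both cases $z_j \in \chains(R) \subseteq \chains(R')$, and the last job of
every chain of $R'$ labelled $z_j$ is a candidate. So a candidate exists, and
(\ref{eq:greedy}) follows from the choice of $\theta(j)$.
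\qed\end{proof}

\begin{lemma} \label{lem:mono}
If $R \preceq R'$, then $\rank(R) \leq \rank(R')$.
\end{lemma}
\begin{proof}
Let $\sigma'$ serve $R'$, and fix a run for each job of $R'$. Write $e_i$ and
$e'_i$ for the cuts of $R$ and $R'$, and take $\theta$ from Lemma~\ref{lem:hom}.

For each job $j'$ of $R'$, with label $(q, a, q', i, i')$, choose points
\[
    s(j') < \alpha(j') < \beta(j') < t(j')
\]
such that the times of its run lie in $[\alpha(j'), \beta(j')]$. By taking them
close enough to $s(j')$ and $t(j')$, we ensure that $\alpha(j') \in (e'_{i-1},
e'_i)$ and $\beta(j') \in (e'_{i'-1}, e'_{i'})$. We construct an increasing
bijection $\varphi$ of $[0, T]$ such that $\varphi(e'_i) = e_i$ for all $i$ and,
for every job $j$ of $R$,
\begin{equation} \label{eq:fit}
    s(j) < \varphi(\alpha(\theta(j)))
    \qquad\text{and}\qquad
    \varphi(\beta(\theta(j))) < t(j) .
\end{equation}

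Consider one interval $(e'_{i-1}, e'_i)$. Let $y_1 < \cdots < y_p$ be the points
in it that are constrained by (\ref{eq:fit}). As $\theta$ preserves labels, the
lower bounds on their images lie in $[e_{i-1}, e_i)$, and the upper bounds lie
in $(e_{i-1}, e_i]$. Suppose that a point $\alpha(\theta(j_2))$ is less than or
equal to a point $\beta(\theta(j_1))$. Then $\theta(j_1)$ does not precede
$\theta(j_2)$. Hence $j_1$ does not precede $j_2$, that is, $s(j_2) < t(j_1)$.
So a lower bound on one point is less than every upper bound on the same or a
later point.

Let $L_l$ be the maximum of $e_{i-1}$ and the lower bounds on $y_1, \ldots,
y_l$. Let $M_l$ be the minimum of $e_i$ and the upper bounds on $y_l, \ldots,
y_p$. We have just seen that $L_l < M_l$, and both sequences are non-decreasing.
Therefore the values
\[
    \varphi(y_l) = \Bigl(1 - \frac{l}{p+1}\Bigr) L_l + \frac{l}{p+1}\, M_l
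\]
are strictly increasing, lie in $(e_{i-1}, e_i)$, and satisfy (\ref{eq:fit}). We
do this in every interval, and extend $\varphi$ piecewise linearly.

Now apply $\varphi$ to all finite values of $\sigma'$ and to all times in its
runs. Since the shapes agree, $\varphi$ fixes the integers, so timed runs remain
timed runs. Since $\varphi$ is increasing, they obey the new schedule. The entry
times of $R'$ are sent to those of $R$, which gives (S2). By (\ref{eq:fit}), the
image of the run of $\theta(j)$ satisfies (S1) for $j$. So $R$ is served by a
schedule of the same height as $\sigma'$.
\qed\end{proof}

\subsection{Computing the Bound}

It remains to apply a standard argument for well-quasi-orders
(see~\cite{FS01}).

\begin{proof}[of Theorem~\ref{thm:rank}]
A \emph{type} is a pair consisting of a shape and a finite subword-closed subset
of $\Lambda^*$. Order types by equality of shapes and inclusion of sets. This is
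a well-quasi-order. To see this, take an infinite sequence of types, pass to a
subsequence with a constant shape, and list the words of each set in any order.
Two applications of Higman's lemma give $i < j$ such that every word of the
$i$th set is a subword of a word of the $j$th. As the $j$th set is
subword-closed, it contains the $i$th.

Put $n_{i+1} = c\,(n_i + 1)$, with $c$ from Lemma~\ref{lem:split}. Consider the
finite bad sequences of types in which the set at position $i \geq 0$ has only
words of length at most $n_i$. Under the prefix order they form a finitely
branching tree with no infinite branch. By K\H{o}nig's lemma the tree is finite,
so we can construct it exhaustively. Let $H$ be the greatest length of such a
sequence.

Let $R_0$ have at most $n_0$ jobs and finite rank $h$. Lemma~\ref{lem:split}
gives requests $R_1, \ldots, R_h$ with $\rank(R_i) = h - i$ and $|R_i| \leq
n_i$. For $i < j$ we have $\rank(R_i) > \rank(R_j)$, so $R_i \not\preceq R_j$ by
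Lemma~\ref{lem:mono}. Hence the shapes and chain languages of $R_0, \ldots, R_h$
form one of the sequences above, and $h + 1 \leq H$.
\qed\end{proof}

\section{Conclusions and Future Work} \label{sec:conc}

Decidability for parameterised pushdown systems with non-atomic writes does not
depend on the memory being finite. It holds for threads that recursively
traverse and update an infinite shared tree, although each thread alone is
Turing powerful. The reason is that what a subtree must provide is determined,
up to finitely many shapes, by the chains of calls made to it.

We have not determined the exact complexity of the general problem. The lower
bound is $\mathbf{F}_{\omega^\omega}$, while the bound $H$ comes from an order
on finite sets of words. Our reduction does not use overlapping calls, and we do
not know whether they make the problem harder.

We have also assumed sequential consistency. Under a weak memory model, threads
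may disagree on when a cell stops being blank, so a single schedule no longer
describes the tree. Finding a suitable notion of request for that setting is a
natural next step.

\appendix

\section{Proof of Lemma~\ref{lem:correct}} \label{app:correct}

We prove the two directions separately.

\begin{lemma}
If $f$ is reachable within depth $h$, then $R_O$ has rank at most $h$ for some
$O$ and some timetable for $O$.
\end{lemma}
\begin{proof}
Take a run within depth $h$ that ends with the leader in $f$. Let $O$ list the
global writes performed by contributors, in the order of their first
occurrences. Just before the first occurrence of each, insert an announcement of
it by the same contributor.

The PDS $\U_O$ follows this sequence, keeping $\gamma$ equal to the contents of
the global variables. It simulates each step of the leader. It outputs each
announcement and each global read by a contributor. For a contributor's write
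$w(x, g)$, it performs the write silently and then outputs $r(x, g)$. Its output
$z$ is in $L_O$. By (T1) there is a timetable such that $z = z_1 \cdots z_T$
with $z_i \in B_i^*$.

Give the contributors' steps and the announcements strictly increasing times in
$(0, T)$, so that those responsible for the letters of $z_i$ fall in $(i - 1,
i)$. Let $\sigma(u, g)$ be the time of the first write of $g$ to $u$, or
$\infty$ if there is none. This is a schedule of height $h$.

Take the original steps of one contributor, and replace each global write by the
corresponding read. This gives a timed run of $\Ch$ from $(q_0, \bot)$. It obeys
$\sigma$, because a value is read only after it has been written, and a cell is
blank only before its first write. Prefixes of these runs are witnesses for all
finite values of $\sigma$. For the job of $o$, take the run of the announcing
contributor up to the announcement, perform the announcement, and pop the stack
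down to $\bot$ before time $T$. So $\sigma$ serves $R_O$.
\qed\end{proof}

For the converse we use the familiar copying argument~\cite{H11,EGM16}. An
\emph{abstract run} is defined like a run of a network, except that the
contributors are represented by a set $S$ of configurations, initially $\{(q_0,
\bot)\}$. Any member of $S$ may take a step, with the usual effect on the store.
Its successor is added to $S$, and nothing is removed.

An abstract run with $l$ contributor steps is simulated by $\N_n$ with $n =
2^l$, using the same contributor configurations. We maintain that, after $i$
such steps, each member of $S$ is occupied by at least $2^{l-i}$ contributors.
The next such step is taken by $2^{l-i-1}$ of them, one immediately after
another. Repeating a read or a write in this way is possible, and leaves the
same store as performing it once.

\begin{lemma}
Let $h \geq 1$. If $R_O$ has rank at most $h$ for some timetable for $O$, then
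$f$ is reachable within depth $h$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a schedule of height $h$ that serves $R_O$. Fix a run for each
job and a witness for each finite value of $\sigma$. We call these finitely many
runs \emph{threads}. All of them start in $(q_0, \bot)$. A thread can only pop
after an announcement. Hence a witness contains no announcement, and the thread
for the job of $o$ contains just the announcement $o$.

Sort the steps of all threads by time, breaking ties arbitrarily. Their global
actions form a word $z \in B_1^* \cdots B_T^*$, in which each member of $O$ is
announced once and nothing else is announced. By (T2), $z$ is a subword of the
output $z' \in L_O$ of a run of $\U_O$. Fix an embedding of $z$ in $z'$. It
matches the announcements, since each occurs exactly once in both words. Merge
the sorted steps with the run of $\U_O$, preserving both orders, so that each
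global action of a thread coincides with the output to which it is matched.

We turn the merged sequence into an abstract run. We maintain that the global
variables agree with $\gamma$, and that $S$ contains every configuration visited
so far by a thread before it makes an announcement.
\begin{itemize}
    \item A simulated step of the leader is performed by the leader.

    \item Suppose $\U_O$ silently performs a write $o$. It has already output
    $o$, so a thread has announced $o$ from some configuration in $S$. In $\C$,
    this configuration can perform $o$, and we let it do so.

    \item Suppose a thread performs $r(x, g)$. The matched output shows that $x$
    holds $g$. The corresponding rule of $\C$ is either this read or the write
    $w(x, g)$. It can be applied, and it leaves the store unchanged.

    \item Suppose a thread reads $g \in \G$ from the cell $u$. Its time is
    greater than $\sigma(u, g)$, so the witness for $\sigma(u, g)$ has already
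    written $g$ to $u$. The configuration from which it did so is still in $S$.
    We repeat that write, and then perform the read.

    \item Suppose a thread reads $\Box$ from $u$. Its time is less than that of
    every write to $u$ by a thread. So no such write has been performed or
    repeated, and the read is possible.

    \item Announcements, the pops that follow them, and unmatched outputs of
    $\U_O$ are skipped. All other steps of threads are performed as they are.
\end{itemize}
The leader ends in $f$, and all addresses have length less than $h$.
\qed\end{proof}

\section{Upper Bounds for Walking Contributors} \label{app:upper}

Let $\C$ be walking. Then so is $\Ch$, and we write its configuration $(q, \bot
u)$ as $(q, u)$. Fix $O$ and a timetable. An \emph{event} is a rule of $\Ch$
together with an address $u$ such that the rule tests the top symbol of $\bot
u$. It has a source configuration, at address $u$, and a target configuration. A
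\emph{history} assigns times in $(0, T)$ to finitely many events, subject to the
following conditions on these events.
\begin{description}
    \item[(H1)] A global action at time $t$ belongs to $B_{\lceil t \rceil}$.
    \item[(H2)] The source of each event is $(q_0, \eps)$ or the target of a
    strictly earlier event.
    \item[(H3)] Each read of $g \in \G$ from a cell is strictly later than some
    write of $g$ to that cell. Each read of $\Box$ from a cell is strictly
    earlier than all writes to it.
    \item[(H4)] Each member of $O$ is announced by some event.
\end{description}

\begin{lemma}
The request $R_O$ has finite rank iff there is a history.
\end{lemma}
\begin{proof}
Suppose $\sigma$ serves $R_O$, and fix runs for (S1) and (S2). Give each event
that occurs in them the time of its earliest occurrence. Conditions (H1), (H2)
and (H4) are immediate. The earliest write of $g$ to $u$ is at time $\sigma(u,
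g)$, so (H3) holds because the runs obey $\sigma$.

Conversely, given a history, let $\sigma(u, g)$ be the time of the earliest
write of $g$ to $u$, or $\infty$ if there is none. Choose a height exceeding the
length of all addresses involved. Following (H2) backwards from any event gives
a timed run from the initial configuration that ends with this event. It obeys
$\sigma$ by (H3). This provides all witnesses. By (H4), after appending pops, it
also provides runs for all jobs.
\qed\end{proof}

The \emph{view} of a node $u$ consists of the events of a history whose source
or target is at address $u$. For each of them it records the rule, whether the
source is at $u$, and the \emph{phase} $\lceil t \rceil$ of its time $t$. It
also records how their times compare. Each rule gives at most one event with its
source at $u$, and at most one event that arrives at $u$ from another node. So
there are at most $V = (2|\Delta|T + 1)^{2|\Delta|}$ views.

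Conditions (H1)--(H3) for the events with their source at $u$ depend only on the
view of $u$ and the top symbol of $\bot u$. Call a view \emph{valid} for a top
symbol if its events can occur at a node with that top symbol, it satisfies
these conditions, and its order and phases can be realised by times.

Suppose we have valid views on a finite prefix-closed set of nodes, with no
event leading into or out of this set. Suppose also that the views of each
parent and child agree on the events between them, including their order and
phases. We can then assign times from the root downwards, using the open
interval $(i - 1, i)$ for phase $i$. When we reach a node, the only events of
its view that already have times are those shared with its parent. They have the
right order and phases, so the others can be inserted around them. The result
satisfies (H1)--(H3).

It follows that a history exists iff there is such a tree of views in which all
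of $O$ is announced. To decide this, we compute the triples $(a, v, O')$ for
which some finite subtree, with top symbol $a$ and view $v$ at its root,
announces all members of the subset $O'$ of $O$. This is a least fixed point. A
triple is added if $v$ is valid for $a$, every child that $v$ exchanges events
with has an agreeing triple already, and these triples together with $v$ account
for $O'$. The computation takes time polynomial in $V$, $2^{|O||\Sigma|}$ and
the size of the input. As $|O| \leq |X||\G|$, this is exponential in the size of
the input whenever $T$ is at most exponential.

For fixed $|X|$, the PDS $\U_O$ has polynomial size. We guess $O$, build the NFA
for $\down L_O$ by Theorem~\ref{thm:down}, guess a timetable, and test for a
history. By Lemma~\ref{lem:correct}, this puts the problem in NEXPTIME. If the
leader is finite-state, then $\down L_O$ has an NFA of polynomial size. There
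are then exponentially many choices of $O$ and of a timetable, and trying all of
them gives EXPTIME.

\section{Complexity Lower Bounds} \label{app:lower}

All three reductions use a single global variable $x$. In the first two, the
leader just reads $\ok$ from $x$ and enters $f$.

\subsection{Proof of Theorem~\ref{thm:hard}}

A \emph{lossy channel system} is a finite automaton whose transitions send
($!m$) or receive ($?m$) messages on a FIFO channel, which is initially empty
and may lose messages at any time. Deciding whether a state $s_f$ can be reached
from the initial state $s_0$ is
$\mathbf{F}_{\omega^\omega}$-hard~\cite{CS08,S16}.

Write a path from $s_0$ to $s_f$ backwards, as a sequence of transitions
$\tau_0, \ldots, \tau_{N-1}$, so that $\tau_0$ ends in $s_f$. The path can be
executed iff there is a strictly increasing map $\mu$ that sends each position
$i$ carrying some $?m$ to a position $\mu(i) > i$ carrying $!m$. Messages sent
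at other positions are lost.

The contributor works on the nodes $d^i$, which we call $i$. Each node has flags
for claiming a transition, as in Section~\ref{sec:undec}, and a flag
\textit{used}. There are two stack symbols, \textit{main} and \textit{find},
with direction $d$. The contributor keeps a state $s$ of the channel system,
initially $s_f$, and repeats the following.
\begin{enumerate}
    \item Choose a transition $\tau$ that ends in $s$, and claim it at the
    current node.
    \item If $\tau$ carries $?m$, push \textit{find} one or more times. Set
    \textit{used} at every node reached in this way. At the last one, first read
    $\Box$ from \textit{used}, and also claim some transition carrying $!m$.
    Then pop all the \textit{find} symbols.
    \item Set $s$ to the source of $\tau$, and push \textit{main}.
\end{enumerate}
When $s = s_0$, it may leave the loop, read $\Box$ from \textit{used} at the
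current node, and write $\ok$.

Given an executable path and a map $\mu$, a single contributor reaches $\ok$ by
ending the search from $i$ at $\mu(i)$.

Conversely, suppose some contributor writes $\ok$ at node $N$. Its claims in
step 1 spell a path $\tau_0, \ldots, \tau_{N-1}$ from $s_0$ to $s_f$, written
backwards. Let $\mu(i) > i$ be the node at which its search from $i$ ended. That
search set \textit{used} at $i + 1, \ldots, \mu(i)$, and no process can make a
flag blank again. The final test therefore shows that $\mu(i) < N$. As completed
claims agree, $\tau_{\mu(i)}$ sends the message that $\tau_i$ receives. A later
search, from $i' > i$, ends at a node $\mu(i') > i$ where \textit{used} was
blank, so $\mu(i') > \mu(i)$. Hence the path can be executed.
\qed

\subsection{Lower Bounds in Theorem~\ref{thm:walking}}

\sideheading{EXPTIME}
An alternating PDS has existential, universal and final states. Its winning
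configurations form the least set that contains the final configurations, the
existential ones with a winning successor, and the universal ones whose
successors are all winning. Deciding whether the initial configuration is
winning is EXPTIME-hard~\cite{CKS81}.

Use the stack symbols of this PDS as directions, and give each node a flag for
every state. A contributor walks to any node $u$ and chooses a state $q$. It
sets flag $q$ at $u$ after checking that $q$ is final, or that the flags of one
or all of the successors of $(q, u)$ are set, as appropriate. These flags are at
$u$ or at its neighbours. By induction, only the flags of winning configurations
are set, and each of them can be set if there are enough contributors. A
contributor that finds the flag of the initial configuration set writes $\ok$.

\sideheading{NEXPTIME}
We are given a set of tiles, horizontal and vertical compatibility relations, a
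corner tile, and $m$ in unary. Let $M = 2^m$. Deciding whether the $M \times M$
square can be tiled is NEXPTIME-hard~\cite{vEB97}.

The leader counts with its stack. It guesses tiles $\tau_0, \ldots,
\tau_{M^2-1}$ row by row, enforcing the corner and the horizontal constraints.
It appends a row $\tau_{M^2}, \ldots, \tau_{M^2+M-1}$ of copies of a new tile
that is vertically compatible with every tile. As it goes, it writes
\[
    \tau_0 \; \# \; \tau_1 \; \# \; \cdots \; \tau_{M^2+M-1} \; \#
\]
to $x$. It then reads $\ok$ and enters $f$.

To \emph{receive} a tile, a contributor reads a tile from $x$ and then reads
$\#$. By keeping its depth in its state, a walking contributor of polynomial
size can visit the nodes in $\{0, 1\}^{2m}$, which we call leaves, in
lexicographic order. In the same way it can count to $M$. Each contributor
chooses one of three roles.
\begin{enumerate}
    \item At each leaf in turn, receive a tile $\tau$ and set the flag $(1,
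    \tau)$. Then receive $M$ more tiles, and set the flag $\mathit{done}_1$ at
    the root.
    \item Receive $M$ tiles. Then, at each leaf in turn, receive a tile $\tau$
    and set the flag $(2, \tau)$. Finally set $\mathit{done}_2$ at the root.
    \item Check that $\mathit{done}_1$ and $\mathit{done}_2$ are set. At each
    leaf, choose a vertically compatible pair $(\tau, \tau')$, and read $\Box$
    from all flags of the leaf except $(1, \tau)$ and $(2, \tau')$. Then write
    $\ok$.
\end{enumerate}
If there is a tiling, one contributor in each role suffices to reach $f$.

Conversely, consider a run up to the first write of $\ok$. Until then only the
leader writes to $x$. A contributor that completes role 1 or 2 performs $2(M^2 +
M)$ reads of $x$, and consecutive ones return different values. So it has read
every write of the leader, in order. Hence the flags $(1, \tau_i)$ and $(2,
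\tau_{i+M})$ are set at leaf $i$ before the writer of $\ok$ begins to check the
leaves. The pair it chooses at leaf $i$ must therefore be $(\tau_i,
\tau_{i+M})$. So all vertical constraints hold, and the leader has written a
tiling.
\qed

\end{document}
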